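\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\D{{\cal D}}
\def\M{{\cal M}}
\def\P{{\cal P}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb H}}
\def\db{\bar{\partial}}
\def\Wr{\mathrm{Wr}}

\begin{document}

\title{Approximation of two-dimensional Dirac operators by a bounded number of Moutard transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In \cite{MT} Matuev and Taimanov constructed a Moutard transformation for the operators
$$
\D = \begin{pmatrix} 0 & \partial \\ -\db & 0 \end{pmatrix} +
\begin{pmatrix} U & 0 \\ 0 & \bar{U} \end{pmatrix},
\qquad \partial = \frac{\partial}{\partial z}, \quad z = x+iy,
$$
with complex potentials $U$, and identified it with the inversion of a surface in $\R^4$. The case of real potentials goes back to \cite{YLW,T15}, and the extension to the Davey--Stewartson II equation was found in \cite{T21}. These papers describe one step. Here we study how far a given number of steps can move an operator.

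The closest earlier result known to us is due to Ganzha \cite{G} and concerns the scalar equation $u_{xy}=Mu$. It says that a long enough chain of Moutard transformations realizes any prescribed finite jet of $M$ at one point. We consider approximation on a whole disc. One step depends on finitely many functions of one variable, whereas a potential is a function of two variables. One might therefore expect the number of steps to grow without bound as the error tends to zero. In fact it depends only on the norm in which the error is measured.

Let $D$ be the unit disc, and let $\M_N(U)$ be the set of potentials obtained from $U$ by $N$ successive Moutard transformations, all nonsingular on $\bar{D}$. Our results are the following.

\begin{enumerate}
\item
{\sl For every smooth $U$ the set $\M_{m+2}(U)$ is dense in $C^m(\bar{D})$. In particular, two Moutard transformations take any operator uniformly close to any other. Fewer than $(m+2)/8$ steps never suffice (Theorem \ref{main}).}

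\item
{\sl From any conformally immersed disc in $\R^4$ one can come arbitrarily $C^{m+2}$-close to any other by $m+2$ inversions, alternating with changes of the spinors that keep the potential (Theorem \ref{geom}).}

\item
{\sl For $U=0$ the least number of steps which gives a dense subset of $C^m(\bar{D})$ is either $\lceil (m+3)/4\rceil$ or $\lceil (m+3)/4\rceil+1$ (Theorem \ref{zero}).}
\end{enumerate}

The proofs combine a bilinear description of $\M_N(U)$ with Runge's theorem, which allows a holomorphic gauge factor $e^{\bar{h}-h}$ to imitate weakly any continuous function of modulus at most one. Several ingredients are borrowed. Matrix formulas for iterated transformations are standard, see \cite{MS,GM}. The quaternionic formalism and the first order transformation behind Lemma \ref{descent} come from quaternionic holomorphic geometry \cite{FLPP,OS}. Oscillating holomorphic gauges were used for another purpose by Bukhgeim \cite{B}. In \S\ref{seczero} we use a Wronskian form of the classical Laplace cascade \cite{Da} and one step of Gromov's convex integration \cite{Gr}.

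\section{The Moutard transformation and its iterations}

Unless stated otherwise, smooth and holomorphic functions are defined in a neighbourhood of $\bar{D}$, which may be shrunk finitely many times.

Write a quaternion as $X = X^+ + X^-$ with $X^+\in\C$ and $X^-\in j\C$, so that $X^\pm = \frac12(X \mp iXi)$. For $\Q$-valued functions put
$$
\db f = \tfrac12(f_x + if_y), \qquad \db_R f = \tfrac12(f_x + f_y i), \qquad \partial_R f = \tfrac12(f_x - f_y i).
$$
Let $Q=-jU$, $\psi = \psi_1 + j\psi_2$ and $\varphi = \varphi_1 + \varphi_2 j$. Denote by $\D^\vee$ the operator with the potential $\bar{U}$. The equations $\D\psi=0$ and $\D^\vee\varphi=0$ become
$$
\db\psi = Q\psi, \qquad \db_R\varphi = \varphi Q.
$$
We call $\psi$ a {\it $Q$-solution} and $\varphi$ a {\it $Q$-cosolution}. The $j\C$-valued functions such as $Q$ are also called potentials.

We need two rules, which follow from the definitions. First, if $du = a\,dz\,b$, that is, $u_x = ab$ and $u_y = aib$, then
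\begin{equation}
\label{rule1}
\db(\chi u) = (\db\chi)u + (\chi a)^- b, \qquad
\db_R(u\varphi) = u\,\db_R\varphi + a(b\varphi)^-.
\end{equation}
Second, if $\chi$ is an $A$-solution and $\varphi$ is a $B$-cosolution, then
\begin{equation}
\label{rule2}
d(\varphi\,dz\,\chi) = 2\varphi\, i(A-B)\chi\; dx\wedge dy.
\end{equation}

Let $\psi$ be a $Q$-solution and $\varphi$ a $Q$-cosolution. By (\ref{rule2}) there is a function $S$ with $dS = \varphi\,dz\,\psi$. This is the Weierstrass representation of a surface in $\Q=\R^4$. The Moutard transformation is
\begin{equation}
\label{moutard}
\widetilde{Q} = Q - (\psi S^{-1}\varphi)^-,
\end{equation}
and we call it nonsingular if $S\neq0$ on $\bar{D}$. The matrix denoted by $S$ in \cite{MT} represents our quaternion $jiS$, and (\ref{moutard}) is the formula $\widetilde{U}=U+W$ of that paper. By (\ref{rule1}), $\psi S^{-1}$ is a $\widetilde{Q}$-solution and $-S^{-1}\varphi$ is a $\widetilde{Q}$-cosolution. They represent the surface $S^{-1}$. Since $\psi=0$ is allowed, $\M_N(U)\subset\M_{N+1}(U)$.

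Denote by $\P_N(A,B)$ the set of functions $(\chi\varphi)^-$, where $\chi$ is a row of $N$ $A$-solutions and $\varphi$ is a column of $N$ $B$-cosolutions.

\begin{proposition}
\label{criterion}
The following conditions are equivalent:

a) $\widetilde{U}\in\M_N(U)$;

b) (\ref{moutard}) holds for a row $\psi$ of $N$ $Q$-solutions, a column $\varphi$ of $N$ $Q$-cosolutions, and an everywhere invertible $N\times N$ matrix $S$ with $dS=\varphi\,dz\,\psi$;

c) $Q-\widetilde{Q}\in\P_N(\widetilde{Q},Q)$.
\end{proposition}

{\sc Remark.} Condition c) contains no quadratures and no nonvanishing requirement. This is why it is suitable for approximation.

{\sc Proof.}
1) If b) holds, then $\chi=\psi S^{-1}$ consists of $\widetilde{Q}$-solutions by (\ref{rule1}), which gives c). Conversely, let $Q-\widetilde{Q}=(\chi\varphi)^-$ as in c), and put $\omega=\varphi\,dz\,\chi$. By (\ref{rule2}),
$$
\omega\wedge\omega = -2\varphi\, i(\chi\varphi)^-\chi\;dx\wedge dy = d\omega .
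$$
Hence $dS=\omega S$ has an everywhere invertible solution. By (\ref{rule1}), $\psi=\chi S$ consists of $Q$-solutions, and b) follows.

2) We prove that a) and b) are equivalent by induction on $N$. For $N=1$ this is the definition. Assume b), and let $S_1$ be the first column of $S$. The constant rows $\lambda$ with $\lambda S_1(z)=0$ for some $z$ form the image of a manifold of dimension $4N-2$, hence a null set. After multiplying $\varphi$ and $S$ on the left by a constant invertible matrix, we may therefore assume that the corner entry $s$ of $S$ has no zeros. Write
$$
S = \begin{pmatrix} 1 & 0 \\ Y & 1\end{pmatrix}
\begin{pmatrix} s & 0 \\ 0 & S'\end{pmatrix}
\begin{pmatrix} 1 & X \\ 0 & 1\end{pmatrix}, \quad
\psi = (\psi_0,\ \psi'+\psi_0X), \quad
\varphi = \begin{pmatrix} \varphi_0 \\ \varphi'+Y\varphi_0\end{pmatrix}.
$$
Then $\psi S^{-1}\varphi = \psi_0s^{-1}\varphi_0+\psi'S'^{-1}\varphi'$, and $dS=\varphi\,dz\,\psi$ is equivalent to
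$$
ds=\varphi_0\,dz\,\psi_0, \quad dX = s^{-1}\varphi_0\,dz\,\psi', \quad
dY=\varphi'\,dz\,\psi_0s^{-1}, \quad dS'=\varphi'\,dz\,\psi'.
$$
Put $Q'=Q-(\psi_0s^{-1}\varphi_0)^-$. By (\ref{rule1}), $\psi'+\psi_0X$ consists of $Q$-solutions if and only if $\psi'$ consists of $Q'$-solutions, and the same holds for cosolutions. So the transformation b) is one step $Q\to Q'$ followed by a transformation b) of size $N-1$.

Conversely, given such a composition, the forms prescribed for $dX$ and $dY$ are closed by (\ref{rule2}), and the same formulas define $\psi$, $\varphi$ and $S$. This proves the proposition.

\section{Approximation by Moutard transformations}

\subsection{Oscillating gauges}

Below $D'$ is a disc containing $\bar{D}$, and $0<\alpha<1$.

\begin{lemma}
\label{runge}
Let $w$ be continuous on $\bar{D}'$ and $|w|\le1$. There are polynomials $h_n(z)$ such that $e^{\bar{h}_n-h_n}\to w$ in the weak$^*$ topology of $L^\infty(D')$.
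\end{lemma}

{\sc Proof.}
Extend $w$ continuously to $\C$ with $|w|\le1$, and cover $\bar{D}'$ by finitely many squares of a grid of mesh $1/n$. Inside each square take two disjoint closed rectangles, each occupying at least the fraction $\frac12-\frac1n$ of its area. Write the value of $w$ at the centre as $\frac12(e^{i\beta_1}+e^{i\beta_2})$ with real $\beta_1,\beta_2$, and assign the constants $-i\beta_1/2$ and $-i\beta_2/2$ to the two rectangles.

The union of all the rectangles has connected complement. By Runge's theorem some polynomial $h_n$ is within $1/n$ of the assigned constants. The function $e^{\bar{h}_n-h_n}$ has modulus one everywhere, and its mean over each square differs from $w$ by $o(1)$, uniformly. This proves the lemma.

\medskip

Consider a system for complex functions $Y_1,\dots,Y_d$:
\begin{equation}
\label{system}
L_qY_q = G_q(z,JY,\theta), \qquad q=1,\dots,d.
\end{equation}
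Here $L_q$ has order $s_q$, and $JY$ is the collection of the derivatives of each $Y_q$ of order less than $s_q$. The functions $G_q$ are smooth, and affine in $(\theta,\bar{\theta})$. Let $Y^0$ be a smooth solution near $\bar{D}'$ for a smooth function $\theta=w$. The $G_q$ need only be defined for $JY$ close to $JY^0$.

\begin{lemma}
\label{stab}
Assume that either all $L_q$ equal $\db$, or all $L_q$ are powers of $\partial\db$ and $G,Y^0,w$ are real-analytic. Let smooth functions $\theta_n$ converge to $w$ in the weak$^*$ topology of $L^\infty(D')$. Then for large $n$ the system (\ref{system}) with $\theta=\theta_n$ has solutions $Y^n$, smooth in $D'$, such that $JY^n\to JY^0$ in $C^{0,\alpha}(\bar{D}')$.
\end{lemma}

{\sc Proof.}
1) Take $p>2/(1-\alpha)$ and put ${\cal W}=\prod_q W^{s_q,p}(D')$. Let ${\cal L}:{\cal W}\to L^p(D')^d$ be the real-linear linearization of (\ref{system}) at $(Y^0,w)$. Its composition with the convolution by the fundamental solutions of the $L_q$ is the identity plus a compact operator. So its range is closed and has finite codimension.

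Let $g\in L^{p'}$ annihilate the range. Extended by zero, $g$ solves the adjoint system in a larger disc and has compact support there. In the first case $g$ is smooth and $|\partial g|\le C|g|$, so $g=0$ by Carleman's unique continuation theorem \cite{Ca}. In the second case we apply powers of $\partial\db$ to the adjoint equations to make their orders equal. This gives an elliptic system with analytic coefficients, so $g$ is analytic \cite{MN} and again $g=0$. Thus ${\cal L}$ is onto and has a bounded right inverse ${\cal R}$.

2) For $Y=Y^0+v$ the system reads
$$
{\cal L}v = \xi_n(v)+\rho(v), \qquad \xi_n(v)=G(z,JY,\theta_n)-G(z,JY,w), \qquad |\rho(v)|\le C|Jv|^2 .
$$
Fix a small $\delta_0$. The $\theta_n$ are uniformly bounded, so there is $C_1$ such that $\|{\cal R}(\xi_n(v)+\rho(v))\|_{\cal W}\le C_1$ whenever $\|Jv\|_\infty\le\delta_0$. The convex sets
$$
{\cal K}_\delta=\{v:\ \|Jv\|_\infty\le\delta,\ \|v\|_{\cal W}\le C_1\}, \qquad \delta\le\delta_0,
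$$
are compact in the norm $\|Jv\|_\infty$.

For fixed $v$ we have $\xi_n(v)\to0$ weakly in $L^p$, because $G$ is affine in $(\theta,\bar\theta)$. The operator $J{\cal R}:L^p\to C^0$ is compact, so $\|J{\cal R}\xi_n(v)\|_\infty\to0$. The maps $\xi_n$ are uniformly Lipschitz. Hence $\|J{\cal R}\xi_n(v)\|_\infty\le\varepsilon_n\to0$ uniformly on ${\cal K}_{\delta_0}$.

For large $n$ the continuous map $v\mapsto{\cal R}(\xi_n(v)+\rho(v))$ therefore takes ${\cal K}_{2\varepsilon_n}$ into itself. By Schauder's theorem it has a fixed point $v_n$. The functions $Jv_n$ are bounded in $W^{1,p}$ and tend to zero uniformly, hence also in $C^{0,\alpha}$. Interior smoothness follows from elliptic regularity. This proves the lemma.

\medskip

The operators $\db$ and $\db_R$ act componentwise on $f_1+f_2j$ and on $f_1+jf_2$, respectively. So Lemma \ref{stab} applies to quaternionic systems that contain them.

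Let $h$ be holomorphic and $\theta=e^{\bar{h}-h}$. If
\begin{equation}
\label{gauged}
\db\mu=\theta A\mu, \qquad \db_R\nu=\nu\theta B,
\end{equation}
then $e^h\mu$ is an $A$-solution, $\nu e^{-h}$ is a $B$-cosolution, and
\begin{equation}
\label{product}
(e^h\mu\cdot\nu e^{-h})^-=\bar{\theta}\,(\mu\nu)^- .
\end{equation}
We record two consequences of the lemmas.

(I) {\sl Every potential has a solution and a cosolution without zeros.} Apply both lemmas to (\ref{gauged}) with $w=0$ and $\mu=\nu=1$.

(II) {\sl If smooth potentials $U_n$ converge to a smooth $U$ in $C^{m,\alpha}(\bar{D}')$, then every solution or cosolution for $U$ is a $C^{m+1,\alpha}(\bar{D})$-limit of solutions or cosolutions for $U_n$.} Apply Lemma \ref{stab} with $\theta_n=U_n$, and then the interior Schauder estimates.

\subsection{The approximation theorem}

\begin{theorem}
\label{main}
Let $U$ be a smooth complex potential and $m\geq0$.

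1) Every smooth potential $V$ is a limit in $C^{m,\alpha}(\bar{D})$ of potentials from $\M_{m+2}(U)$.

2) If $8N<m+2$, then $\M_N(U)$ is nowhere dense in $C^m(\bar{D})$.
\end{theorem}

{\sc Remarks.} 1) In particular, the full orbit $\bigcup_N\M_N(U)$ of every potential is dense in $C^\infty(\bar{D})$.

2) In the proof one step carries an oscillating gauge, and each of the other $m+1$ steps improves the convergence by one derivative. The gain comes from the next lemma.

\begin{lemma}
\label{descent}
Let $A,B$ be potentials and let $\varphi$ be a $B$-cosolution without zeros. Put $c=\varphi^{-1}\partial_R\varphi$ and $B'=-c^-$. If
$$
\db K = AK+(Kc)^-+(KB)^++P \quad\mbox{with}\quad P\in\P_n(A,B'),
$$
then $K^-\in\P_{n+1}(A,B)$.
\end{lemma}

{\sc Proof.}
We have $\varphi_x=\varphi(c+B)$ and $\varphi_y=\varphi(c-B)i$. It follows that $\varphi^{-1}$ is a $B'$-solution, and that $f=K\varphi^{-1}$ satisfies
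$$
\db K=(\db f)\varphi+(Kc)^-+(KB)^+ .
$$
Hence $\db f=Af+P\varphi^{-1}$.

Write $P=(\chi'\varphi')^-$ as in the definition of $\P_n(A,B')$. By (\ref{rule2}) there is a column $u$ with $du=\varphi'\,dz\,\varphi^{-1}$. By (\ref{rule1}), $u\varphi$ consists of $B$-cosolutions, and $\chi'u$ satisfies the same equation as $f$. So $\chi_0=f-\chi'u$ is an $A$-solution, and $K=\chi_0\varphi+\chi'(u\varphi)$. This proves the lemma.

\medskip

{\sc Proof of Theorem \ref{main}.}
1) {\it The system.} Let $k=m+1$ and $B_1=Q=-jU$. For $l=1,\dots,k$ choose by (I) a $B_l$-cosolution $\varphi^{(l)}$ without zeros, and put
$$
c_l=(\varphi^{(l)})^{-1}\partial_R\varphi^{(l)}, \qquad B_{l+1}=-c_l^-.
$$
For a real constant $M$ consider the following system for $K_1,\dots,K_k,\mu,\nu$:
\begin{equation}
\label{chain}
\begin{split}
&\db K_l = AK_l+(K_lc_l)^-+(K_lB_l)^++K_{l+1}^-, \qquad l=1,\dots,k, \\
&\db\mu=\theta A\mu, \qquad \db_R\nu=\nu\theta B_{k+1}.
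\end{split}
\end{equation}
Here $A$ and $K_{k+1}^-$ are abbreviations:
$$
A=Q-K_1^-, \qquad K_{k+1}^-=M\bar{\theta}\,(\mu\nu)^- .
$$
This system has the form (\ref{system}).

Suppose that it is satisfied with $\theta=e^{\bar{h}-h}$ for a holomorphic $h$. Then $K_{k+1}^-\in\P_1(A,B_{k+1})$ by (\ref{product}). Applying Lemma \ref{descent} $k$ times we get
$$
Q-A=K_1^-\in\P_{k+1}(A,Q).
$$
By Proposition \ref{criterion}, $A$ is obtained from $Q$ by $k+1=m+2$ nonsingular Moutard transformations.

2) {\it A solution with the prescribed potential.} We now solve (\ref{chain}) with $A=-jV$, for some smooth function $\theta=w$ with $|w|\le1$. Put $K_1^-=Q+jV$. Once $K_l^-$ is known, the complex part of the $l$-th equation is
$$
\db K_l^+=AK_l^-+K_l^-B_l,
$$
and we choose any smooth solution $K_l^+$. The $j\C$-part of the same equation then defines $K_{l+1}^-$. After $k$ steps we obtain a smooth $j\C$-valued function $F$, which does not depend on $M$. It remains to satisfy the last line of (\ref{chain}) together with $M\bar{w}(\mu\nu)^-=F$.

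For $(\mu,\nu)$ close to $(1,j)$ define a smooth complex function $\eta(z,\mu,\nu)$ by $\bar{\eta}\,(\mu\nu)^-=F$. The system
$$
\db\mu=t\eta A\mu, \qquad \db_R\nu=t\nu\eta B_{k+1}
$$
has the solution $(1,j)$ for $t=0$. By Lemma \ref{stab} it has a nearby solution for $t=1/M$ when $M$ is a large integer. We put $w=\eta/M$ and fix $M$ so large that $|w|\le1$.

3) {\it Convergence.} Take a disc $D'\supset\bar{D}$ near whose closure all these functions are defined. By Lemmas \ref{runge} and \ref{stab}, the system (\ref{chain}) with $\theta=e^{\bar{h}_n-h_n}$ has solutions which converge in $C^{0,\alpha}(\bar{D}')$ to the solution found in step 2).

Suppose that $K_1,\dots,K_{k-s}$ converge in $C^{s,\alpha}_{\rm loc}(D')$, where $s<k-1$. Then so do the right-hand sides of the first $k-s-1$ equations, which contain only these unknowns. By the Schauder estimates, $K_1,\dots,K_{k-s-1}$ converge in $C^{s+1,\alpha}_{\rm loc}(D')$. By induction $K_1$ converges in $C^{m,\alpha}_{\rm loc}(D')$, so the potentials $A$ converge to $-jV$ in this space. Together with step 1) this proves the first assertion.

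4) {\it The lower bound.} In Proposition \ref{criterion} b) we may assume that $S(0)$ is the identity. The Dirac equation expresses the $m$-jet of a solution at $0$ linearly through $\partial^a\psi_1(0)$ and $\db^a\psi_2(0)$, $0\le a\le m$. These are $4(m+1)$ real numbers, and the same count holds for cosolutions. By (\ref{moutard}), the $m$-jet of $\widetilde{U}\in\M_N(U)$ at $0$ thus lies in the image of a fixed polynomial map defined on $\R^{8N(m+1)}$.

The space of all $m$-jets has real dimension $(m+1)(m+2)$. If $8N<m+2$, the image lies in a proper algebraic subset. The preimage of this subset in $C^m(\bar{D})$ is closed and nowhere dense. This proves Theorem \ref{main}.

\section{Geometry of the approximation}

Every conformal immersion $S$ of a disc into $\R^4$ has a Weierstrass representation $dS=\varphi\,dz\,\psi$ with some potential and with spinors without zeros \cite{T06}. The two components of its Gauss map into $S^2\times S^2$ are $\varphi i\varphi^{-1}$ and $\psi^{-1}i\psi$.

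Write $S\sim S'$ if two conformal immersions have representations with a common potential. In this case one passes from $S$ to $S'$ through the surface $\int\varphi\,dz\,\psi'$, and each of these two moves keeps one component of the Gauss map. The map $S\mapsto S^{-1}$ is the inversion followed by a reflection.

\begin{theorem}
\label{geom}
Let $S$ and $\widehat{S}$ be smooth conformal immersions of $\bar{D}$ into $\R^4$, and let $m\geq0$, $\varepsilon>0$. There are conformal immersions $S_1,\dots,S_{m+3}$ of $\bar{D}$, the first $m+2$ of which avoid the origin, such that
$$
S_1\sim S, \qquad S_{l+1}\sim S_l^{-1} \quad (1\le l\le m+2), \qquad
\|S_{m+3}-\widehat{S}\|_{C^{m+2}(\bar{D})}<\varepsilon .
$$
\end{theorem}

{\sc Proof.}
Let $U$ and $V$ be potentials of $S$ and $\widehat{S}$. Theorem \ref{main}, applied on a slightly larger disc, gives a chain $U=U_1\to\dots\to U_{m+3}$ with $U_{m+3}$ as close to $V$ in $C^{m,\alpha}$ as we wish. Let $S_l$ be the surface used at the $l$-th step. It avoids the origin, and $S_l^{-1}$ has the potential $U_{l+1}$.

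The spinors of $S_l$ may have zeros, which we remove by a perturbation. At the first step replace $\psi$ by $\psi+\psi_*\lambda$, where $\psi_*$ is a solution without zeros. The new spinor has no zeros unless the quaternion $\lambda$ lies in the null set $-(\psi_*^{-1}\psi)(\bar{D})$. Treat $\varphi$ in the same way. For small perturbations $S_1$ still avoids the origin, and $U_2$ changes arbitrarily little in any given $C^r$-norm. By (II), the spinors of the second step can be adjusted to the new $U_2$ by a small change, and then freed from zeros. Continuing in this way we make all the $S_l$ immersions, while $U_{m+3}$ stays close to $V$.

Finally, by (II) there are spinors for $U_{m+3}$ which are $C^{m+1}$-close to those of $\widehat{S}$. They define the immersion $S_{m+3}$. This proves Theorem \ref{geom}.

\section{The integrable case: transformations of the zero potential}
\label{seczero}

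By Proposition \ref{criterion} b), the potentials in $\M_N(0)$ are given by explicit formulas containing $4N$ holomorphic functions. For them we can find the necessary number of steps up to one.

\begin{theorem}
\label{zero}
For $N\geq1$ the set $\M_N(0)$ is nowhere dense in $C^{4N-2}(\bar{D})$. For $N\geq2$ it is dense in $C^{4N-7}(\bar{D})$, and its closure in $C^{4N-5}(\bar{D})$ has interior points.

Consequently, the least $N$ for which $\M_N(0)$ is dense in $C^m(\bar{D})$ equals $\lceil(m+3)/4\rceil$ or $\lceil(m+3)/4\rceil+1$.
\end{theorem}

\subsection{The Laplace invariants}

In components, a solution $\chi=\chi_1+j\chi_2$ for the potential $U$ satisfies
$$
\db\chi_1=\bar{U}\chi_2, \qquad \partial\chi_2=-U\chi_1,
$$
and $\chi j$ is the solution with the components $(-\bar{\chi}_2,\bar{\chi}_1)$. A function $\varphi$ is a cosolution for the zero potential when $\varphi_1$ and $\bar{\varphi}_2$ are holomorphic. Moreover, $(\chi\varphi)^-=j(\chi_2\varphi_1+\bar{\chi}_1\bar{\varphi}_2)$. So Proposition \ref{criterion} says that $U\in\M_N(0)$ if and only if
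\begin{equation}
\label{rank}
U=\sum_{q=1}^N\left(f_q\,\chi^{(q)}_2+g_q\,\bar{\chi}^{(q)}_1\right)
\end{equation}
for some holomorphic $f_q,g_q$ and some solutions $\chi^{(q)}$ for $U$.

Given any smooth $U$, choose functions $a_l,b_l$ with
\begin{equation}
\label{ab}
b_0=U, \qquad \db a_l=\bar{U}b_l, \qquad b_{l+1}=\partial b_l+Ua_l .
\end{equation}
Let $\Wr$ denote the Wronskian with respect to $\db$, and put
$$
T_0=1, \qquad T_n=T_n(U)=\Wr(b_0,\dots,b_{n-1}).
$$

\begin{lemma}
\label{toda}
$T_n$ is a universal polynomial in $U,\bar{U}$ and their derivatives. For $n\geq1$,
\begin{equation}
\label{top}
T_n=T_{n-1}\,(\partial\db)^{n-1}U+R_n,
\end{equation}
where $R_n$ contains only derivatives of order less than $2n-2$, and
\begin{equation}
\label{bilinear}
T_{n+1}T_{n-1}=T_n\,\partial\db T_n-\partial T_n\,\db T_n+|U|^2T_n^2 .
\end{equation}
\end{lemma}

{\sc Proof.}
1) By induction on $l$, another choice of the $a_l$ changes $b_l$ by a combination of $b_0,\dots,b_{l-1}$ with holomorphic coefficients. This does not affect $T_n$.

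At a given point we may thus arrange that $\partial^sa_l=0$ for $0\le s\le2n$. Every other derivative of $a_l$ is a derivative of $\bar{U}b_l$. So at this point (\ref{ab}) expresses $\db^kb_l$, for $k,l<n$, as $\partial^l\db^kU$ plus a universal polynomial in derivatives of order less than $k+l$. Only the corner entry of the Wronskian has order $2n-2$, and its cofactor is $T_{n-1}$. This gives (\ref{top}).

2) Let $(e_1,f_1)=(a_0,U)$, and suppose that $\db e_l=\bar{U}f_l$ and $\partial f_l=f_l^\sharp-Ue_l$ for $l=1,\dots,n$. We claim that
\begin{equation}
\label{wr}
(\partial+a_0)\Wr(f_1,\dots,f_n)=\sum_l\Wr(f_1,\dots,f_l^\sharp,\dots,f_n).
\end{equation}
Let ${\bf F}=(\db^kf_l)$ and ${\bf F}^\sharp=(\db^kf_l^\sharp)$. By the Leibniz rule, $\db^k(Ue_l)$ equals $(\db^kf_1)e_l$ plus a combination of $f_l,\dots,\db^{k-1}f_l$ with coefficients independent of $l$. Hence
$$
\partial{\bf F}={\bf F}^\sharp-{\bf F}{\bf E}-{\bf N}{\bf F},
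$$
where ${\bf N}$ is strictly triangular and ${\bf E}$ has first row $(e_1,\dots,e_n)$ and zero other rows. Their traces are $0$ and $a_0$, and (\ref{wr}) follows.

In particular, $(\partial+a_0)T_n=T_n'$, where $T_n'=\Wr(b_0,\dots,b_{n-2},b_n)$. We substitute this into Jacobi's identity for Wronskians,
$$
T_n\,\db T_n'-T_n'\,\db T_n=T_{n-1}T_{n+1},
$$
and use $\db a_0=|U|^2$. The result is (\ref{bilinear}). This proves the lemma.

\begin{lemma}
\label{term}
1) If $U\in\M_N(0)$, then $T_{2N+1}=0$.

2) If $T_{2N}=0$ and $T_{2N-1}$ has no zeros, then $U\in\M_N(0)$.
\end{lemma}

{\sc Proof.}
1) If (\ref{rank}) holds, we may take for $a_l+jb_l$ the function
$$
\sum_q\left(\chi^{(q)}\,\partial^lf_q+\chi^{(q)}j\,\partial^lg_q\right).
$$
All the $b_l$ are then combinations of the same $2N$ functions with holomorphic coefficients. So $T_{2N+1}=0$.

2) Put $r=2N-1$ and $\Lambda f=\Wr(b_0,\dots,b_{r-1},f)/T_r=\db^rf+\dots$. The kernel of $\Lambda$ consists of the combinations of $b_0,\dots,b_{r-1}$ with holomorphic coefficients. In particular, $b_r=\sum_{l<r}\gamma_lb_l$ with holomorphic $\gamma_l$.

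Let $\chi$ be a solution. By (\ref{wr}), both $T_r$ and $\Wr(b_0,\dots,b_{r-1},\chi_2)$ are annihilated by $\partial+a_0-\gamma_{r-1}$. The same applies to $\chi j$. Therefore
\begin{equation}
\label{integral}
\partial(\Lambda\chi_2)=\partial(\Lambda\bar{\chi}_1)=0 .
\end{equation}

Let ${\cal H}$ be the space of solutions with $\Lambda\chi_2=\Lambda\bar{\chi}_1=0$, and put
$$
Z=(Z',Z'')=\left((\db^k\chi_2)_{k<r},\ (\db^k\bar{\chi}_1)_{k<r}\right)\in\C^r\times\C^r .
$$
The equations of ${\cal H}$ express $\partial Z$ and $\db Z$ real-linearly through $Z$. So ${\cal H}$ is the space of parallel sections of a connection on a trivial bundle with fibre $\C^{2r}$.

This connection is flat. Indeed, at any point $z_0$ the Dirac equation has a formal power series solution with arbitrarily prescribed values of $\db^k\chi_2$ and $\db^k\bar{\chi}_1$, $k\geq0$. Take any values for $k<r$, and choose the others successively so that $\db^s\Lambda\chi_2=\db^s\Lambda\bar{\chi}_1=0$ at $z_0$ for all $s\geq0$. The identities (\ref{integral}) also hold for formal solutions, so $\Lambda\chi_2$ and $\Lambda\bar{\chi}_1$ vanish as formal series. Thus every vector of the fibre extends to a formal parallel section, and the curvature vanishes at $z_0$. It follows that $\chi\mapsto Z(z)$ is an isomorphism ${\cal H}\to\C^{2r}$ for every $z$.

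Next we choose $\chi^{(1)},\dots,\chi^{(N)}\in{\cal H}$ whose $2N$ vectors $Z'(z),Z''(z)$ span $\C^r$ at every $z\in\bar{D}$. For a fixed $z$ and a fixed complex hyperplane of $\C^r$, the condition that all these vectors lie in the hyperplane has real codimension $4N$ in ${\cal H}^N$. The pairs consisting of a point and a hyperplane form a manifold of real dimension $2r=4N-2$. So almost every choice works.

The $2N$ functions $\chi_2^{(q)},\bar{\chi}_1^{(q)}$ are now combinations of $b_0,\dots,b_{r-1}$ whose holomorphic matrix of coefficients has rank $r$ everywhere. Its maximal minors have no common zeros, so they generate the unit ideal in the ring of holomorphic functions on a disc. By Cramer's rule, $b_0=U$ is a combination of these $2N$ functions with holomorphic coefficients. This is (\ref{rank}), and the lemma follows.

\begin{lemma}
\label{nonzero}
For $n\geq2$ the smooth potentials $V$ with $T_n(V)\neq0$ on $\bar{D}$ are dense in $C^{2n-3}(\bar{D})$.
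\end{lemma}

{\sc Proof.}
1) Let $1\le l<n$, and consider the part of the jet space where $T_{l-1}\neq0$. By (\ref{top}), the set $\{T_l=0\}$ is there a submanifold of real codimension $2$. The sets $\{T_l=\partial T_l=0\}$ and $\{T_l=\db T_l=0\}$ are submanifolds of real codimension $4$. By Thom's transversality theorem it suffices to approximate a smooth $V$ whose jet is transverse to all of them.

If $T_{l-1}$ and $T_l$ have no common zeros, then the zeros of $T_l$ are isolated and $\partial T_l\,\db T_l\neq0$ at them. By (\ref{bilinear}), $T_{l+1}\neq0$ at these points. Starting from $T_0=1$, we conclude that $T_{n-1}(V)$ has finitely many zeros near $\bar{D}$, and that $T_n(V)\neq0$ at them.

2) Choose a smooth complex function $v$ with $e^v=T_n$ near these zeros, and put $\zeta=1-e^{-v}T_n$. Define a smooth $1$-periodic function $\sigma$ by
$$
\sigma(\tau)=3e^{i\phi}, \qquad 2\pi\tau=\phi-\tfrac23\sin\phi .
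$$
The mean of $\sigma$ is $-1$, and the mean of $\sigma^q$ is $0$ for $q\geq2$. Hence
$$
\gamma(z,\tau)=e^{v(z)+\zeta(z)\sigma(\tau)}
$$
has no zeros, and its mean in $\tau$ is $e^v(1-\zeta)=T_n$. Near the zeros of $T_{n-1}$ we have $\gamma=T_n$. So $\beta=(\gamma-T_n)/T_{n-1}$ is smooth and has zero mean in $\tau$.

Let $\beta_*$ be a smooth function, periodic in $\tau$, with $\partial_\tau^{2n-2}\beta_*=\beta$. Put
$$
V_\lambda=V+4^{n-1}\lambda^{2-2n}\beta_*(z,\lambda x).
$$
As $\lambda\to\infty$ we have $V_\lambda\to V$ in $C^{2n-3}$. By (\ref{top}), $T_n(V_\lambda)=\gamma(z,\lambda x)+O(1/\lambda)$, which has no zeros for large $\lambda$. This proves the lemma.

\subsection{Proof of Theorem \ref{zero}}

1) Let $U\in\M_N(0)$. By Lemma \ref{term} and (\ref{bilinear}),
\begin{equation}
\label{rigid}
\partial\db\log|T_{2N}|+|U|^2=0 \quad\mbox{wherever } T_{2N}\neq0 .
\end{equation}
The polynomial $T_{2N}$ has order $4N-2$. Therefore (\ref{rigid}), understood in the sense of distributions, passes to limits in $C^{4N-2}$.

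For an arbitrary smooth potential, the left-hand side of (\ref{rigid}) is the real part of $T_{2N+1}T_{2N-1}/T_{2N}^2$. Add to such a potential small complex multiples of $|z|^{2n-2}$, successively for $n=1,\dots,2N+1$. By (\ref{top}) we can first achieve $T_n(0)\neq0$ for $n\le2N$, and then make this real part nonzero at the origin. So the potentials outside the closure of $\M_N(0)$ are dense in $C^{4N-2}(\bar{D})$.

2) Let $N\geq2$ and $r=2N-1$. The set
$$
{\cal O}=\{V\in C^{4N-5}(\bar{D}):\ T_{r-1}(V)\neq0 \mbox{ on }\bar{D}\}
$$
is open. By Lemma \ref{nonzero} it is dense in $C^{4N-7}(\bar{D})$. It remains to approximate every $V\in{\cal O}$ in $C^{4N-5}$ by elements of $\M_N(0)$. We may assume that $V$ is a polynomial in $x$ and $y$.

Consider the following system for $U$ and $u$:
$$
(\partial\db)^{r-1}U=\frac{M\theta e^{-u}-R_r(U)}{T_{r-1}(U)}, \qquad \partial\db u=|U|^2 .
$$
By (\ref{top}), the first equation means that $T_r(U)=M\theta e^{-u}$. Choose a polynomial $u^0$ with $\partial\db u^0=|V|^2$. Then $(V,u^0)$ is a solution for $\theta=w=e^{u^0}T_r(V)/M$. We take the constant $M$ so large that $|w|\le1$ near $\bar{D}$.

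All these data are analytic. Lemmas \ref{runge} and \ref{stab} give solutions $(U_n,u_n)$ for $\theta=e^{\bar{h}_n-h_n}$ with $U_n\to V$ in $C^{2r-3}=C^{4N-5}$. The function
$$
T_r(U_n)=Me^{\bar{h}_n-h_n-u_n}
$$
has no zeros and satisfies $\partial\db\log T_r+|U_n|^2=0$. Since $T_{r-1}(U_n)\neq0$, identity (\ref{bilinear}) gives $T_{r+1}(U_n)=0$. By Lemma \ref{term}, $U_n\in\M_N(0)$.

3) By step 1), density in $C^m$ requires $m\le4N-3$. By step 2), it holds when $m\le4N-7$. This proves Theorem \ref{zero}.

\medskip

{\sc Remark.} We do not know which of the two values in Theorem \ref{zero} is the right one, or whether the slope $1/4$ persists for every initial potential. The factors $e^{\bar{h}-h}$ destroy reality, so our proofs do not cover chains that stay within real potentials, which correspond to surfaces in $\R^3$.

\end{document}
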